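\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
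\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Poinc}{\mathcal{P}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\hh}{\hat{h}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{From Picard groups of arithmetic varieties\\ to class groups in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X$ be a normal integral scheme, proper and flat over $\Z$. We prove that there is an integer $d$ such that every line bundle of infinite order on $\X$ specialises, at points of degree at most $d$, into ideal classes of arbitrarily large order. For such line bundles, this answers a question of Agboola and Pappas, with a bound on the degree. The main step is a specialisation theorem for class groups: on any abelian variety over $\Q$, the kernel of the Mazur--Tate class group pairing over CM fields of bounded degree is sparse. In particular, every curve of positive genus over $\Q$ has a one-parameter family of points of bounded degree along which a given non-torsion line bundle of degree $0$ becomes principal for only $O(N^\eps)$ of the first $N$ parameters.
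\end{abstract}


\section{Introduction}

Let $\X$ be an \emph{arithmetic variety}, that is, a normal integral scheme which is proper and flat over $\Z$. A point $P\in\X(\Qbar)$ extends to the ring of integers of its field of definition $\Q(P)$, hence defines a specialisation map
$$
P^*:\Pic(\X)\longrightarrow \Cl(\Q(P))
$$
with values in the ideal class group. The \emph{degree} of $P$ is $[\Q(P):\Q]$. Agboola and Pappas \cite{ap00} asked whether these maps see the whole Picard group.

\begin{question}
\label{mainQ}
If $\LL\in\Pic(\X)$ is non-trivial, is there a point $P\in\X(\Qbar)$ such that $P^*\LL\neq 0$?
\end{question}

Gillibert and Levin \cite{gl} used Kummer theory and Hilbert's irreducibility theorem to treat torsion line bundles on hyperelliptic curves with a rational Weierstrass point. For line bundles of infinite order, Soleng \cite{soleng94} obtained imaginary quadratic ideal classes of unbounded order from points on elliptic curves, by a construction which goes back to Buell \cite{buell77}. Gillibert \cite{gil} extended this to curves $y^2=f(x)$ with $f$ monic of odd degree, provided that the irreducible factors of $f$ have degree at most three, or that the abc conjecture holds. Dallaporta \cite{dal} then used genus theory to show that, under suitable assumptions, the non-trivial specialisations on such curves have density one.

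All these results concern quadratic points on hyperelliptic curves. To show that an ideal is not principal, Soleng and Gillibert use definite binary quadratic forms. These describe ideals of the order $\Z[\sqrt{f(n)}]$, and square-free values of $f$ are needed to pass to the maximal order.

We use a different argument, which needs neither quadratic forms nor square-free values. It has two kinds of consequences:
\begin{enumerate}
\item[---] line bundles on an arbitrary arithmetic variety are detected by points of bounded degree (Theorem~\ref{thm1});
\item[---] over CM fields, specialisation to class groups fails to be injective on small points only very rarely, much as in the specialisation theorems of N\'eron and Silverman \cite{sil} for Mordell--Weil groups (Theorems~\ref{thm2} and~\ref{thm3}).
\end{enumerate}

\begin{thm}
\label{thm1}
Let $\X$ be an arithmetic variety. There exists an integer $d$, depending only on $\X$, such that the following holds for every $\LL\in\Pic(\X)$.
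\begin{enumerate}
\item[1)] If $\LL$ has infinite order, then the order of $P^*\LL$ is unbounded when $P$ runs through the points of degree at most $d$.
\item[2)] If the generic fiber of $\LL$ is non-trivial, then $P^*\LL\neq 0$ for some point $P$ of degree at most $d$.
\end{enumerate}
If $\X(\Z)\neq\emptyset$, then every non-trivial line bundle satisfies one of these two hypotheses.
\end{thm}

The heart of the matter is the case of abelian varieties. Let $A$ be an abelian variety over $\Q$, let $A^t$ be its dual, and let $\A^{t,0}$ be the identity component of the N\'eron model of $A^t$. For a number field $K$, Mazur and Tate \cite[Remarks~3.5.3]{mt} defined the class group pairing
$$
A(K)\times\A^{t,0}(\Z)\longrightarrow\Cl(K),\qquad (P,Q)\longmapsto\langle P,Q\rangle^{\cl}.
$$
It is the specialisation at $P$ of the line bundle $L_Q\in\Pic^0(A)$ attached to $Q$. We denote by $Q^\perp$ the largest abelian subvariety of $A$ on which $L_Q$ is torsion. Thus $Q^\perp\neq A$ if $Q$ has infinite order, and $Q^\perp=0$ if in addition $A$ is simple over $\Q$. On $A$ and on $A^t$, we write $\hh$ for the N\'eron--Tate height of a fixed symmetric ample line bundle. A bar denotes complex conjugation.

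\begin{thm}
\label{thm2}
Let $A$ be an abelian variety over $\Q$, let $d\geq1$ and let $\eps>0$. There exist $c,\eta>0$ with the following property. Let $H\geq2$, and let $Q\in\A^{t,0}(\Z)$ satisfy $\hh(Q)\leq\eta\log H$. Let $K$ run through all CM fields of degree at most $d$, and let $P$ run through the points of $A(K)$ such that
$$
\hh(P)\leq\log H\qquad\text{and}\qquad\langle P,Q\rangle^{\cl}=0.
$$
Then the points $P-\overline{P}$ lie in at most $cH^\eps$ cosets of $Q^\perp$.
\end{thm}

Every curve has enough points over CM fields of bounded degree for this to be useful. Below, the Jacobian $J$ of a curve $C$ is identified with its dual, and $\J^0$ is the identity component of its N\'eron model. When $C(\Q)\neq\emptyset$ we embed $C$ in $J$ by a rational point; this defines $\langle P,Q\rangle^{\cl}\in\Cl(\Q(P))$ for $P\in C(\Qbar)$.

\begin{thm}
\label{thm3}
Let $C$ be a smooth projective geometrically connected curve of genus $g\geq1$ over $\Q$. There exist an integer $d$ and distinct points $P_1,P_2,\dots$ in $C(\Qbar)$, with $P_n$ of logarithmic height $O(\log 2n)$, such that each $\Q(P_n)$ is a CM field of degree at most $d$, and such that the following holds for every $\eps>0$.
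\begin{enumerate}
\item[1)] Let $\LL$ be a line bundle on any proper flat model of $C$, whose generic fiber $L$ is non-trivial of degree $0$. The number of $n\leq N$ such that $P_n^*\LL=0$ is $O(N^{1/2})$. It is $O(N^\eps)$ if $L$ has infinite order.
\item[2)] Assume that $C(\Q)\neq\emptyset$. There exists $\eta>0$ such that, for all but $O(N^\eps)$ integers $n\leq N$, one has $\langle P_n,Q\rangle^{\cl}\neq0$ simultaneously for all $Q\in\J^0(\Z)$ of infinite order with $\hh(Q)\leq\eta\log N$.
\end{enumerate}
\end{thm}

Applying 2) to the multiples of $Q$, we see that $\langle P_n,Q\rangle^{\cl}$ has order greater than $(\eta\log N/\hh(Q))^{1/2}$ for all but $O(N^\eps)$ integers $n\leq N$.

\begin{rmq}
\begin{enumerate}
\item[a)] In Theorem~\ref{thm2}, $cH^\eps$ cannot be replaced by a constant. Indeed, let $A$ be an elliptic curve, let $K$ be imaginary quadratic with class number $h_K$, and let $P\in A(K)$ be of infinite order with $\overline{P}=-P$. Then all the multiples of $h_KP$ are in the kernel of the pairing.
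\item[b)] Theorem~\ref{thm1} says nothing about torsion line bundles whose generic fiber is trivial. Moreover, we give no explicit value for $d$.
\item[c)] The CM hypothesis serves to eliminate units. It may be replaced by the hypothesis that the units are small (Theorem~\ref{thm4}), but we obtain no such result for arbitrary real quadratic fields.
\end{enumerate}
\end{rmq}

The next statement extends \cite[Corollary~1.5]{gil}, which deals with products of certain hyperelliptic Jacobians over $\Q$, to all abelian varieties over all number fields.

\begin{cor}
\label{cor1}
Let $A$ be an abelian variety over a number field $F$. There exists an integer $d$ such that, for every non-zero $Q\in\A^{t,0}(\OO_F)$, one has $\langle P,Q\rangle^{\cl}\neq0$ in $\Cl(F(P))$ for some $P\in A(\overline{F})$ of degree at most $d$. If $Q$ has infinite order, then the order of $\langle P,Q\rangle^{\cl}$ is unbounded when $P$ runs through these points.
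\end{cor}

The idea of the proof is the following. A generator of the ideal $\langle P,Q\rangle^{\cl}$ lifts $P$ to an integral point of the extension of $A$ by the multiplicative group which $Q$ classifies. Over a CM field, dividing by the complex conjugate gives a point of norm one at every place. Such a point has bounded height with respect to the boundary divisor $B$ of the extension. We may therefore add a large multiple of $B$ to the polarisation at no cost in height, and this makes the degree of every subvariety crossing $B$ large. The determinant method then shows that such points are rare.

Several ingredients are borrowed. Dividing a generator by its conjugate is classical; see for instance \cite{ad}. The splitting of heights on such extensions into a linear and a quadratic part is studied by Bertrand \cite{ber}. The determinant method is due to Bombieri--Pila \cite{bp} and Heath-Brown \cite{hb}, and we use it in Broberg's form \cite{bro}. We iterate it as Ellenberg, Lawrence and Venkatesh do in \cite{elv}, where degrees are made large by \'etale covers. Points over CM fields come from a theorem of Moret-Bailly \cite{mb}.

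The paper is organised as follows. Section~\ref{sec:metrics} expresses the specialisation map in terms of metrics. Section~\ref{sec:count} contains the counting theorem, which is valid over all number fields of bounded degree. In Section~\ref{sec:CM} we construct pencils of points over CM fields. The results above are proved in Section~\ref{sec:main}. Section~\ref{sec:SG} returns to the families considered by Soleng and Gillibert.


\section{Specialisation map and metrics}
\label{sec:metrics}

\subsection{Admissible metrics}

Let $V$ be an integral projective scheme over $\Q$. We do not assume it geometrically connected, so that varieties over number fields are included. A \emph{metric} on a line bundle $L$ on $V$ is a Galois invariant family of norms on the lines $L_P$, for $P\in V(\Qbar_v)$ and for all places $v$ of $\Q$.

An extension of $L$ to a proper flat model of $V$ over $\Z$ gives continuous norms at the finite places. Together with a continuous conjugation invariant norm at infinity, they form a \emph{model metric}. A metric is \emph{admissible} if the logarithm of its ratio to a model metric is bounded at each place $v$ by a constant $c_v$, with $c_v=0$ for almost all $v$. This does not depend on the model \cite[\S2.7]{bg}, and is stable under tensor products, duals and pull-backs. If $\LL$ is a line bundle on an arithmetic variety $\X$, its pull-back by any morphism $V\to\X_\Q$ carries a model metric: take the closure of the graph as a model of $V$.

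For a place $w$ of a number field $K$, lying above $v$, we put $n_w=[K_w:\Q_v]/[K:\Q]$.

\begin{dfn}
Let $L$ be endowed with an admissible metric, let $P\in V(K)$, and let $s$ be a non-zero element of the $K$-line $L_P$.
\begin{enumerate}
\item The \emph{size} of $s$ is $\lambda(s):=\sum_w n_w\,\bigl|\log\|s\|_w\bigr|$, the sum being over all places of $K$.
\item We call $s$ a \emph{generator} if $\|s\|_w=1$ for all finite places $w$.
\item We say that $L$ is \emph{principal at $P$} if $L_P$ has a generator over $\Q(P)$.
\end{enumerate}
\end{dfn}

The size is unchanged when $K$ is enlarged. Changing the admissible metric changes it by an amount which is bounded independently of $K$, $P$ and $s$. For the trivial metrised line bundle, $\lambda(\alpha)=2h(\alpha)$, where $h$ is the absolute logarithmic height. If the metric comes from a model $\LL$, then $L$ is principal at $P$ if and only if $P^*\LL=0$.

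\begin{lem}
\label{lem:CM}
Let $K$ be a CM field, let $P\in V(K)$, and let $s\in L_P$ be a generator. Then the element $s\otimes\overline{s}^{\,-1}$ of $L_P\otimes L_{\overline{P}}^{-1}$ has size $0$.
\end{lem}

\begin{proof}
By Galois invariance, $\|\overline{s}\|_w=\|s\|_{\overline{w}}$ for every place $w$. If $w$ is finite, then $\|s\|_w=\|s\|_{\overline{w}}=1$. If $w$ is infinite, then $\overline{w}=w$, because $K$ is a CM field.
\end{proof}

Let $\pi:C\to C'$ be a finite morphism of degree $e$ between smooth connected projective curves over $\Q$. The fiber of the norm $\Nm_\pi L$ at a geometric point $z$ is the tensor product of the $L_x$ for $x\in\pi^{-1}(z)$, counted with multiplicity. We give it the tensor product norm.

\begin{lem}
\label{lem:norm}
If the metric on $L$ is a model metric (resp.\ is admissible), then so is the metric on $\Nm_\pi L$. If $L$ is principal at all points of degree at most $de$, then $\Nm_\pi L$ is principal at all points of degree at most $d$.
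\end{lem}

\begin{proof}
By flattening \cite[Th\'eor\`eme~5.2.2]{rg}, after modifying the models above finitely many primes we may assume that $\pi$ extends to a finite flat morphism between them. The norm of a model of $L$ then defines the metric of $\Nm_\pi L$ at the finite places. The admissible case follows by comparison with a model metric. Finally, let $z\in C'(K)$. The residue fields of $\pi^{-1}(z)$ have degree at most $e$ over $K$. The product, with multiplicities, of the norms of generators of $L$ over these fields is a generator of $(\Nm_\pi L)_z$.
\end{proof}

\subsection{The class group pairing}
\label{subsec:MT}

Let $A$ be an abelian variety over a number field $F$, and let $\Poinc$ be the rigidified Poincar\'e bundle on $A\times A^t$. We endow it with N\'eron's canonical metric \cite[\S9.5]{bg}. This metric is admissible, and the biextension isomorphisms
$$
\Poinc_{P+P',Q}\simeq\Poinc_{P,Q}\otimes\Poinc_{P',Q},\qquad
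\Poinc_{P,Q+Q'}\simeq\Poinc_{P,Q}\otimes\Poinc_{P,Q'}
$$
are isometries. For non-zero $s\in\Poinc_{P,Q}$, the sum $-\sum_w n_w\log\|s\|_w$ is the N\'eron--Tate pairing of $P$ and $Q$. Its absolute value is $O\bigl((\hh(P)\hh(Q))^{1/2}\bigr)$.

Let $Q\in\A^{t,0}(\OO_F)$ and $P\in A(K)$, where $K\supseteq F$. The class $\langle P,Q\rangle^{\cl}$ is the pull-back by $(P,Q)$ of the biextension which extends $\Poinc$ over the N\'eron models over $\OO_K$; see \cite{mt} or \cite[\S2.2]{gil}. At a finite place $w$, the norm defined by this biextension is the canonical one. Indeed, the logarithm of their ratio is a continuous homomorphism from the compact group $A(K_w)$ to $\R$. Therefore
\begin{equation}
\label{eq:pairing}
\langle P,Q\rangle^{\cl}=0\quad\Longleftrightarrow\quad\Poinc_{P,Q}\text{ has a generator over }K.
\end{equation}

Let us check that $Q^\perp$ is well defined. If $L_Q$ is torsion on two abelian subvarieties $A_1$ and $A_2$, then its pull-back to $A_1\times A_2$ is torsion. It is then torsion on $A_1+A_2$, because the dual of a surjection of abelian varieties has finite kernel. By uniqueness, $Q^\perp$ is defined over $F$ when $Q$ is.


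\section{Counting points on the Poincar\'e torsor}
\label{sec:count}

\subsection{The determinant method}

In this subsection, heights of rational points of projective space are multiplicative. We shall use the following result \cite[Theorem~1]{bro}. Broberg's constants also depend on the degrees of generators of the ideal of $Z$, but these are bounded in terms of $M$ and $\delta$; see \cite[\S2]{elv}.

\begin{thm}[Broberg]
\label{broberg}
Let $Z\subseteq\PP^M_\Q$ be a geometrically integral closed subvariety of dimension $j\geq1$ and degree $\delta$, and let $\eps>0$. The rational points of $Z$ of height at most $H$ lie on
$$
O\bigl(H^{(j+1)\delta^{-1/j}+\eps}\bigr)
$$
hypersurfaces of degree $O(1)$, none of which contains $Z$. The implied constants depend only on $M$, $\delta$ and $\eps$.
\end{thm}

\begin{lem}
\label{lem:cover}
Let $n\geq1$ and $\kappa\geq1$, and put $\theta:=(n+2)\kappa^{-1/n}$. Let $S\subseteq\PP^M_{\Qbar}$ be an irreducible closed subvariety of dimension at most $n$ and degree at most $\Delta$, and let $\partial\subseteq S$ be closed. Assume that every irreducible closed subvariety of $S$ which meets $\partial$, but is not contained in it, has degree at least $\kappa$.

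Then the $\Q$-rational points of $S\setminus\partial$ of height at most $H$ lie on $O(H^{n\theta})$ irreducible closed subvarieties of $S$ which are disjoint from $\partial$. The implied constant depends only on $M$ and $\Delta$.
\end{lem}

\begin{proof}
We start from the list $\{S\}$ and repeat the following operation. Members contained in $\partial$ are discarded, and members disjoint from $\partial$ are kept. Any other member $Z$ has dimension $j\geq1$ and degree $\delta\geq\kappa$, and is replaced as follows.

If $Z$ is not defined over $\Q$, we choose a conjugate $Z'\neq Z$, and replace $Z$ by the components of $Z\cap Z'$. These contain all the rational points of $Z$. If $Z$ is defined over $\Q$, we apply Theorem~\ref{broberg} with $\eps=\delta^{-1/j}$. This gives $O(H^\theta)$ hypersurfaces, since $(j+2)\delta^{-1/j}\leq\theta$. We replace $Z$ by the components of its intersections with them.

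In both cases, B\'ezout's inequality shows that $Z$ is replaced by $O(H^\theta)$ subvarieties of smaller dimension, whose degrees are bounded in terms of $M$ and $\delta$. After at most $n$ rounds of replacements, every member is either contained in $\partial$ or disjoint from it.
\end{proof}

\subsection{Polarisations on the Poincar\'e torsor}

Let $A$ be an abelian variety over $\Q$. Let $G$ be the complement of the zero section in the total space of $\Poinc$. Its points are the triples $(P,Q,s)$ with $s\in\Poinc_{P,Q}$ non-zero. We compactify it into the $\PP^1$-bundle
$$
p:\Gbar:=\PP(\OO\oplus\Poinc)\longrightarrow A\times A^t,
$$
whose boundary is the divisor $B=B_0+B_\infty$, the sum of two disjoint sections. We denote by $G_Q$ and $\Gbar_Q$ the fibers above a point $Q$ of $A^t$.

\begin{lem}
\label{lem:pol}
There is a constant $c_1$, and for each $k\geq1$ a very ample line bundle $\HH_k$ on $\Gbar$ and a constant $c_2(k)$, such that:
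\begin{enumerate}
\item[1)] on each fiber $\Gbar_Q$, the divisor $B$ is nef, and $\HH_k\simeq\HH_1\otimes\OO((k-1)B)$;
\item[2)] for all $x=(P,Q,s)\in G(\Qbar)$, the height of $x$ in the embedding defined by $\HH_k$ satisfies
$$
h(x)\leq c_1\hh(P)+c_2(k)\bigl(\lambda(s)+\hh(Q)+1\bigr).
$$
\end{enumerate}
\end{lem}

The important point is that $c_1$ does not depend on $k$.

\begin{proof}
Let $\Theta$ and $\Theta'$ be very ample on $A$ and $A^t$ respectively. For all $j$ and $Q$, the line bundle $\Theta\otimes L_Q^{j}$ is a translate of $\Theta$, hence is globally generated and has no higher cohomology. By cohomology and base change, $(\Theta\boxtimes\Theta'^{m})\otimes\Poinc^j$ is globally generated for $m$ large. We choose $m=m(k)$ so that this holds for all $|j|\leq k$.

The line bundle $\OO(kB)$ is relatively very ample for $p$, and $p_*\OO(kB)=\bigoplus_{|j|\leq k}\Poinc^j$. Hence the global sections of $\OO(kB)\otimes p^*(\Theta\boxtimes\Theta'^m)$ embed $\Gbar$ in the product of $A\times A^t$ with a projective space. By the Segre embedding,
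$$
\HH_k:=\OO(kB)\otimes p^*(\Theta^2\boxtimes\Theta'^{\,m+1})
$$
is very ample. Its restriction to $\Gbar_Q$ is $\OO(kB)\otimes p^*\Theta^2$.

On $\Gbar_Q$, the divisors $B_0$ and $B_\infty$ differ by the pull-back of $L_Q^{\pm1}$, so they are numerically equivalent. As they are effective and disjoint, they are nef. This proves 1).

The metric on $\Poinc$ being admissible, $\log^+\|s\|_w$ and $\log^+\|s\|_w^{-1}$ are Weil functions for $B_\infty$ and $B_0$. Thus $h_B(x)=\lambda(s)+O(1)$, and
$$
h(x)=k\lambda(s)+2h_\Theta(P)+(m+1)h_{\Theta'}(Q)+O_k(1).
$$
Since $h_\Theta$ and $h_{\Theta'}$ are $O(\hh+1)$, this proves 2).
\end{proof}

\begin{lem}
\label{lem:complete}
Let $Z$ be a complete irreducible subvariety of $G_Q$, over $\Qbar$. Then the image of $Z$ in $A$ is contained in a coset of $Q^\perp$.
\end{lem}

\begin{proof}
Let $Z'$ be a smooth projective variety mapping onto $Z$. The tautological section $s$ trivialises the pull-back of $L_Q$ to $Z'$. Up to a translation, which does not change $L_Q$, the map $Z'\to A$ factors through a homomorphism $\Alb(Z')\to A$. Let $A'$ be its image. Since $\Pic^0(\Alb(Z'))=\Pic^0(Z')$, the map $\Pic^0(A')\to\Pic^0(Z')$ has finite kernel. Hence $L_Q$ is torsion on $A'$, and $A'\subseteq Q^\perp$.
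\end{proof}

\subsection{The counting theorem}

For $P\in A(\Qbar)$ and $Q\in A^t(\Q)$, we let $\mu_d(P,Q)$ be the infimum of $\lambda(s)$ over the points $(P,Q,s)\in G(\Qbar)$ of degree at most $d$. It is $+\infty$ if there is no such point. One may think of it as the distance to the origin of the class of $\Poinc_{P,Q}$ in an Arakelov class group.

\begin{thm}
\label{count}
Let $V\subseteq A$ be a geometrically integral closed subvariety defined over $\Q$, let $d\geq1$ and let $\eps>0$. There exist $c,\eta>0$ with the following property. Let $H\geq2$, and let $Q\in A^t(\Q)$ satisfy $\hh(Q)\leq\eta\log H$. Then the points $P\in V(\Qbar)$ such that
$$
\hh(P)\leq\log H\qquad\text{and}\qquad\mu_d(P,Q)<\eta\log H
$$
lie on at most $cH^\eps$ irreducible closed subvarieties of $V_{\Qbar}$, each of which is contained in a coset of $Q^\perp$.
\end{thm}

\begin{proof}
Put $n:=d(\dim A+1)$. We choose $k>d!$ so large that, with $\kappa:=(k-1)/d!$, we have
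\begin{equation}
\label{eq:k}
d(c_1+1)\,n(n+2)\kappa^{-1/n}\leq\eps.
\end{equation}
We embed $\Gbar$ in $\PP^M_\Q$ by $\HH_k$, and we put $\eta:=1/(2c_2(k))$. The implied constants below may depend on $A$, $V$, $d$ and $k$, but not on $Q$ or $H$.

Each point $P$ of the statement lifts to a point $x=(P,Q,s)$ of some degree $e\leq d$, with $\lambda(s)\leq\eta\log H$. By Lemma~\ref{lem:pol},
\begin{equation}
\label{eq:hx}
h(x)\leq(c_1+1)\log H+O(1).
\end{equation}
It suffices to treat each value of $e$ separately.

Let $\nu:(\PP^M)^e\to\PP^{M'}$ be the morphism which multiplies $e$ linear forms. It is finite, its non-empty fibers are the orbits of the symmetric group, and $\nu^*\OO(1)=\OO(1,\dots,1)$. Let $U:=p^{-1}(V\times\{Q\})$. We denote by $B^{(e)}$ and $\HH_k^{(e)}$ the sums of the pull-backs of the divisor classes $B$ and $\HH_k$ by the $e$ projections of $U^e$, and we put
$$
S:=\nu(U^e),\qquad\partial:=\nu(B^{(e)}).
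$$
Then $S$ is irreducible of dimension at most $n$. Its degree is bounded independently of $Q$, because the varieties $U$ form a flat family over $A^t$. Since $B^{(e)}$ is symmetric, it is the preimage of $\partial$ in $U^e$.

Let $Z\subseteq S$ be an irreducible closed subvariety of dimension $j$ which meets $\partial$ but is not contained in it. Choose an irreducible closed $\widetilde{Z}\subseteq U^e$ mapping onto $Z$. The map $\widetilde{Z}\to Z$ has degree at most $e!$, and $B^{(e)}$ cuts out a non-zero effective Cartier divisor on $\widetilde{Z}$. As $B^{(e)}$ is nef and $\HH_1^{(e)}$ is ample, we get
$$
e!\,\deg Z\;\geq\;\bigl(\HH_1^{(e)}+(k-1)B^{(e)}\bigr)^j\cdot\widetilde{Z}\;\geq\;(k-1)\,B^{(e)}\cdot\bigl(\HH_1^{(e)}\bigr)^{j-1}\cdot\widetilde{Z}\;\geq\;k-1.
$$
Thus $\deg Z\geq\kappa$, and Lemma~\ref{lem:cover} applies to $S$ and $\partial$.

Let $x_1,\dots,x_e$ be the conjugates of $x$. They lie in $U\setminus B$, so $z:=\nu(x_1,\dots,x_e)$ is a $\Q$-rational point of $S\setminus\partial$. By \eqref{eq:hx}, its multiplicative height is $O(H^{d(c_1+1)})$. By Lemma~\ref{lem:cover} and \eqref{eq:k}, the points $z$ lie on $O(H^\eps)$ irreducible closed subvarieties $Z\subseteq S$ disjoint from $\partial$.

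For each of them, choose $\widetilde{Z}$ as above. It is disjoint from $B^{(e)}$, so its $e$ projections are complete irreducible subvarieties of $G_Q$. If $z\in Z$, then some permutation of $(x_1,\dots,x_e)$ lies in $\widetilde{Z}$, hence $x$ lies in one of these projections. Their images in $V$ are the required subvarieties, by Lemma~\ref{lem:complete}.
\end{proof}

We say that a curve $V\subseteq A$ \emph{generates} $A$ if it is not contained in a translate of a proper abelian subvariety of $A_{\Qbar}$.

\begin{cor}
\label{cor:curve}
Let $V\subseteq A$ be a geometrically integral curve, defined over $\Q$, which generates $A$. Let $d\geq1$ and $\eps>0$. There exists $\eta>0$ such that only $O(H^\eps)$ points $P\in V(\Qbar)$ with $\hh(P)\leq\log H$ satisfy $\mu_d(P,Q)<\eta\log H$ for some $Q\in A^t(\Q)$ of infinite order with $\hh(Q)\leq\eta\log H$.
\end{cor}

\begin{proof}
We apply Theorem~\ref{count} with $\eps/2$. If $Q$ has infinite order, then $V$ is not contained in a coset of $Q^\perp$, so the subvarieties obtained are points. By the Mordell--Weil theorem, the number of $Q$ to be considered is bounded by a power of $\log H$.
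\end{proof}


\section{Pencils of points over CM fields}
\label{sec:CM}

We need two known results. The first is the following special case of \cite[Th\'eor\`eme~1.3]{mb}.

\begin{thm}[Moret-Bailly]
\label{MB}
Let $U$ be a smooth geometrically irreducible variety over $\Q$, and let $\Omega\subseteq U(\R)$ be a non-empty open subset. Then there is a point of $U(\Qbar)$ all of whose conjugates lie in $\Omega$.
\end{thm}

The second is a consequence of the Lefschetz hyperplane theorem \cite[\S3.1]{laz}.

\begin{lem}
\label{lefschetz}
Let $W$ be a smooth connected complex projective variety, and let $Y\subseteq W$ be a curve obtained by taking successive smooth ample divisors. Then $Y$ is connected, and a numerically trivial line bundle on $W$ which is trivial on $Y$ is trivial.
\end{lem}

\begin{proof}
By the Lefschetz theorem, $Y$ is connected and $H_1(Y,\Z)\to H_1(W,\Z)$ is surjective. By Hodge theory, the group of numerically trivial line bundles on $W$ is $\Hom(H_1(W,\Z),\R/\Z)$, and the same holds for $Y$.
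\end{proof}

We recall also that, on a geometrically integral projective variety, a line bundle which becomes trivial after an extension of the ground field is trivial.

\begin{prop}
\label{pencil}
Let $C$ be a smooth projective geometrically connected curve over $\Q$. There exist a smooth ample curve $Y\subset C\times C$ and a finite morphism $t:Y\to\PP^1$, both defined over $\Q$, with the following property. For every integer $n\geq1$, each point $y\in Y(\Qbar)$ above $n$ is of the form $(P,\overline{P})$, and $\Q(y)=\Q(P)$ is a CM field.
\end{prop}

\begin{proof}
Let $\tau$ be the involution of $C\times C$ which exchanges the factors, and let $\Sigma$ be the quotient, a smooth surface which we embed in a projective space over $\Q$. The pairs $\{P,\overline{P}\}$, where $P$ is a non-real complex point of $C$, form a non-empty open subset $\Sigma^-$ of $\Sigma(\R)$.

The real hyperplanes which meet $\Sigma^-$ transversally at some point form a non-empty open set. By Bertini's theorem and the density of rational hyperplanes, this set contains a hyperplane defined over $\Q$ whose section $Y_0\subset\Sigma$ is smooth and transversal to the image of the diagonal. The preimage $Y\subset C\times C$ of $Y_0$ is then smooth and ample. Both $Y$ and $Y_0$ are geometrically connected, and $\Omega:=Y_0(\R)\cap\Sigma^-$ is open in $Y_0(\R)$ and non-empty.

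Applying Theorem~\ref{MB} to smaller and smaller Zariski open subsets of $Y_0$, we obtain infinitely many closed points of $Y_0$ all of whose complex points lie in $\Omega$. Let $D$ be a sum of distinct such points, of degree greater than twice the genus of $Y_0$. By the Riemann--Roch theorem, there is a function $t_0\in\Q(Y_0)$ whose divisor of poles is $D$. These poles are real and simple. So, for every large real number $a$, the fiber $t_0^{-1}(a)$ contains one real point near each pole, and these points exhaust the fiber. After subtracting an integer from $t_0$, we may therefore assume that all the complex points of $t_0^{-1}(n)$ lie in $\Omega$, for every $n\geq1$. We let $t$ be the composite of $Y\to Y_0$ and $t_0$.

Let $y\in Y(\Qbar)$ lie above $n$. Every conjugate $y'$ of $y$ satisfies $\overline{y'}=\tau y'\neq y'$. Hence $y=(P,\overline{P})$, and $\tau$ induces a non-trivial automorphism of $\Q(y)$ which is complex conjugation in every complex embedding. This means that $\Q(y)$ is a CM field. A subfield of a CM field is stable under complex conjugation, so $\overline{P}$ is defined over $\Q(P)$, and $\Q(P)=\Q(y)$.
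\end{proof}


\section{Proofs of the main results}
\label{sec:main}

\subsection{Proof of Theorems~\ref{thm2} and~\ref{thm3}}

Let $K$ be a CM field of degree at most $d$, let $P\in A(K)$ and let $Q\in\A^{t,0}(\Z)$. By \eqref{eq:pairing}, Lemma~\ref{lem:CM} and the isometry $\Poinc_{P,Q}\otimes\Poinc_{\overline{P},Q}^{-1}\simeq\Poinc_{P-\overline{P},Q}$, we have
\begin{equation}
\label{eq:key}
\langle P,Q\rangle^{\cl}=0\quad\Longrightarrow\quad\mu_d(P-\overline{P},Q)=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We have $\hh(P-\overline{P})\leq4\hh(P)$. In view of \eqref{eq:key}, it suffices to apply Theorem~\ref{count} with $V=A$, and with $H^4$ and $\eps/4$ in place of $H$ and $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $Y$ and $t$ be as in Proposition~\ref{pencil}, and let $d:=\deg t$. For each $n\geq1$ we choose a point $y_n=(P_n,\overline{P}_n)$ above $n$. The points $P_n$ are distinct, since $P_n$ determines $n=t(y_n)$. As $t$ is a finite morphism, any Weil height of $y_n$ is $O(\log 2n)$.

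Let $\varphi:C\times C\to J$ be the difference map. To each $L\in\Pic^0(C)$ corresponds a point $Q\in J^t(\Q)$, of the same order, such that $\varphi^*L_Q\simeq L\boxtimes L^{-1}$. By Lemma~\ref{lefschetz}, the restriction of $\varphi^*L_Q$ to $Y$ is non-trivial for every non-zero $Q\in J^t(\Qbar)$. Every proper abelian subvariety of $J$ trivialises some $L_Q$ with $Q\neq0$. Hence $V:=\varphi(Y)$ is a curve which generates $J$, and $Y\to V$ is finite. Moreover, there is a constant $c_3\geq1$ such that $\hh(\varphi(y_n))\leq c_3\log N$ whenever $N\geq2$ and $n\leq N$.

Statement 2) now follows from \eqref{eq:key} and from Corollary~\ref{cor:curve}, applied with $H=N^{c_3}$ and with $\eps/c_3$ in place of $\eps$.

We prove 1) for an arbitrary admissible metric on $L$, the condition $P_n^*\LL=0$ being replaced by ``$L$ is principal at $P_n$''. Let $M$ be the restriction of $L\boxtimes L^{-1}$ to $Y$. If $L$ is principal at $P_n$, then Lemma~\ref{lem:CM} provides a non-zero element $u_n\in M_{y_n}$ of size $0$, defined over $\Q(y_n)$.

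Assume first that $L$ has infinite order. The canonical metric of $L_Q$ induces another admissible metric on $M$, for which $u_n$ has size $O(1)$. Thus $\mu_d(\varphi(y_n),Q)=O(1)$. For $N$ large, Corollary~\ref{cor:curve} shows that this happens for only $O(N^\eps)$ integers $n\leq N$.

Assume now that $L$ has finite order $m>1$. Then $M$ has order exactly $m$, also over $\Qbar$. We fix an isomorphism $M^m\simeq\OO_Y$. The algebraic number $u_n^m$ has bounded height and degree at most $d$, so it belongs to a finite set. For each $\beta$ in this set, the equation $u^m=\beta$ defines a geometrically connected cover $Y_\beta\to Y$ of degree $m$, over the field $\Q(\beta)$. If $u_n^m=\beta$, then $Y_\beta$ has a point above $n$ whose degree over $\Q(\beta)$ is at most $d$, whereas $Y_\beta\to\PP^1$ has degree $md$. Such integers $n$ lie in a thin set. By the quantitative form of Hilbert's irreducibility theorem \cite[\S\S9.2, 9.4 and 9.7]{serre}, there are $O(N^{1/2})$ of them up to $N$.
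\end{proof}

The argument for torsion line bundles is the Kummer-theoretic one of \cite{gl}, applied to our pencil.

\subsection{Numerically trivial line bundles}

\begin{prop}
\label{prop:tau}
Let $X$ be a smooth projective geometrically connected variety over a number field $F$. There exists an integer $d$ with the following property: a numerically trivial line bundle on $X$, with an admissible metric, which is principal at all points of degree at most $d$, is trivial.
\end{prop}

\begin{proof}
We may assume that $\dim X\geq1$. Let $W$ be the Weil restriction of $X$ from $F$ to $\Q$. It is smooth and projective, and $W_{\Qbar}$ is the product of the conjugates $X^\sigma$ of $X$. By Bertini's theorem, there is a curve $C\subseteq W$ defined over $\Q$ and obtained by taking successive smooth ample divisors. Let $f:C_F\to X$ be the morphism given by adjunction, and let $\pi:C_F\to C$ be the projection.

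Let $L$ be numerically trivial and non-trivial. Over $\Qbar$, the line bundle $\Nm_\pi f^*L$ is the restriction to $C$ of the exterior product of the $L^\sigma$. By Lemma~\ref{lefschetz} it is non-trivial of degree $0$; in particular, $C$ has positive genus. Let $d_C$ be the integer attached to $C$ by Theorem~\ref{thm3}. We proved part 1) of that theorem for all admissible metrics, so $\Nm_\pi f^*L$ fails to be principal at some point of degree at most $d_C$. By Lemma~\ref{lem:norm}, $L$ fails to be principal at some point of degree at most $d:=d_C[F:\Q]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
By \eqref{eq:pairing}, the first assertion is Proposition~\ref{prop:tau} for $L_Q$ with its canonical metric. The second follows by applying the first to $m!\,Q$ for all $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

It remains to deal with line bundles which are not numerically trivial, and with vertical ones. Both cases reduce to an elementary statement about the projective line.

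\begin{lem}
\label{lem:P1}
Let $M$ be a line bundle on $\PP^1_\Q$, with a model metric, which is principal at every imaginary quadratic point. Then $M$ has degree $0$. Moreover, if $s$ is a non-zero section of $M$, then $\|s\|_p$ is constant on $\PP^1(\Q_p)$ for every prime $p$.
\end{lem}

\begin{proof}
Let $s$ be a rational section with no zero or pole outside $\infty$. If $\deg M\neq0$, then $\|s(z)\|_p$ tends to $0$ or to $\infty$ when $z\to\infty$. By continuity, it therefore suffices to show that $\|s(a)\|_p=\|s(b)\|_p$ for all $a,b\in\Q$ and all $p$.

Assume that this fails for some $a$, $b$ and $p$. We fix a large integer $e$, and for $n\geq1$ we let $z_n$ be a root of
$$
(z-a)(z-b)+p^en=0.
$$
For $n$ large, $K_n:=\Q(z_n)$ is imaginary quadratic. By Hensel's lemma the two roots lie in $\Q_p$, close to $a$ and to $b$. So $\|s(z_n)\|_w\neq\|s(\overline{z}_n)\|_w$ at a place $w$ above $p$. The denominators of the $z_n$ are bounded. Hence the numbers $\log\|s(z_n)\|_w$ are bounded independently of $n$ at all finite places, and vanish outside a fixed finite set of primes.

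Let $\alpha_n\in K_n^\times$ be such that $\alpha_ns(z_n)$ is a generator, and put $u_n:=\alpha_n/\overline{\alpha}_n$. Then $u_n$ has modulus one and bounded height, and it is not a unit above $p$. In particular $u_n\notin\Q$, so $K_n=\Q(u_n)$. By Northcott's theorem, there are only finitely many fields $K_n$. This is absurd: for every large prime $q$, one can choose $n$ large so that $(a-b)^2-4p^en$ has valuation one at $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $F$ be the algebraic closure of $\Q$ in the function field of $\X$. By normality, $\X$ is a flat $\OO_F$-scheme, and its generic fiber $X$ is geometrically integral over $F$. We may assume that $\dim X\geq1$, for otherwise $\Pic(\X)=\Cl(F)$ is finite and all generic fibers are trivial. Let $X'\to X$ be a birational morphism, with $X'$ smooth and projective over $F$. Since $X$ is normal, $\Pic(X)\to\Pic(X')$ is injective.

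We shall find $d$ such that, if $P^*\LL=0$ for all points $P$ of degree at most $d$, then $\LL$ is torsion and has trivial generic fiber. This gives 2), and it gives 1) when applied to $\LL^{m!}$ for all $m$. Each of the three steps below imposes a lower bound on $d$ which depends only on $\X$. Let $L$ be the pull-back of $\LL$ to $X'$, with its model metric. It is principal at all points of degree at most $d$.

\emph{Step 1: $L$ is numerically trivial.} By the theorem of the base, there are finitely many smooth projective curves $f_i:C_i\to X'$, defined over number fields, such that a line bundle of degree $0$ on all of them is numerically trivial. Choose finite morphisms $\pi_i:C_i\to\PP^1_\Q$. If $d\geq2\deg\pi_i$, then Lemmas~\ref{lem:norm} and~\ref{lem:P1} show that $\Nm_{\pi_i}f_i^*L$ has degree $0$. Hence so does $f_i^*L$.

\emph{Step 2: $L$ is trivial.} For $d$ large enough, this follows from Step~1 and Proposition~\ref{prop:tau}. Consequently $\LL=\OO(E)$ for a vertical Cartier divisor $E$. We denote by $s$ the canonical rational section of $\OO(E)$.

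\emph{Step 3: $\LL$ is torsion.} Let $v$ be a finite place of $F$, lying above $p$, with uniformiser $\varpi$. For each irreducible component $\Gamma$ of the fiber $\X_v$, we put
$$
a_\Gamma:=\ord_\Gamma(E)/\ord_\Gamma(\varpi).
$$
It suffices to prove that $a_\Gamma$ depends only on $v$. Indeed, a multiple of $E$ then comes from $\Spec(\OO_F)$, whose Picard group is finite. Only the finitely many reducible fibers need to be considered.

We fix a place of $\overline{F}$ above $v$. For each $\Gamma$, flatness provides a point $x_\Gamma\in X(\overline{F})$ whose reduction at this place lies on $\Gamma$ and on no other component. Let $a$ be the largest of the $a_\Gamma$. The $\Q$-Cartier divisor $a\X_v-E$ is effective above $v$, and $a_\Gamma\X_v-E$ vanishes near the reduction of $x_\Gamma$. Since $\X$ is normal, this yields
\begin{equation}
\label{eq:vertical}
\|s(x)\|_v\geq|\varpi|_v^{a}\quad\text{for all }x\in X(\overline{F}_v),\qquad\|s(x_\Gamma)\|_v=|\varpi|_v^{a_\Gamma}.
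\end{equation}

For each ordered pair of distinct components $\Gamma,\Gamma'$ of $\X_v$, we choose the following data, independently of $\LL$:
\begin{enumerate}
\item[---] a smooth projective geometrically connected curve $f:C\to X$ over a finite extension $F'$ of $F$, with two $F'$-rational points $x$ and $x'$ mapping to $x_\Gamma$ and $x_{\Gamma'}$ (it exists by Bertini's theorem on $X'$);
\item[---] a function $\pi_0\in F'(C)$ which vanishes at $x$, and whose only pole is $x'$.
\end{enumerate}
We require that $d\geq2[F':\Q]\deg\pi_0$ for each of these finitely many pairs.

Assume that $a_\Gamma<a_{\Gamma'}=a$. For a place $w$ of $F'$ above $p$, and for $z\in\PP^1(F'_w)$, we put
$$
\Phi_w(z):=\sum_{y\in\pi_0^{-1}(z)}\log\|s(f(y))\|_w,
$$
the geometric points $y$ being counted with multiplicity. This function is locally constant, because it comes from a model metric by Lemma~\ref{lem:norm}. Let $v'$ be the place of $F'$ below the place fixed above. By \eqref{eq:vertical}, we have $\Phi_{v'}(0)>\Phi_{v'}(\infty)$. By weak approximation, there exists $b\in F'$ such that
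$$
\Phi_{v'}(b)=\Phi_{v'}(0),\qquad\Phi_w(b)=\Phi_w(\infty)\quad\text{for all }w\mid p,\ w\neq v'.
$$
Let $\pi$ be the composite of $\pi_0-b:C\to\PP^1_{F'}$ with the projection $\PP^1_{F'}\to\PP^1_\Q$. The section $\Nm_\pi f^*s$ of $\Nm_\pi f^*\OO(E)$ vanishes nowhere, and for $z\in\PP^1(\Q_p)$ we have
$$
\log\|(\Nm_\pi f^*s)(z)\|_p=\sum_{w\mid p}[F'_w:\Q_p]\,\Phi_w(z+b).
$$
This takes different values at $0$ and at $\infty$, which contradicts Lemmas~\ref{lem:norm} and~\ref{lem:P1}. Step~3 is proved.

Finally, assume that there is a section $\sigma\in\X(\Z)$, so that $F=\Q$. Let $\LL=\OO(E)$ be torsion, with $E$ vertical. After modifying $E$ by the divisor of a rational number, we may assume that $\sigma^*E=0$. Some positive multiple $mE$ is the divisor of a rational function, which is invertible on $X$, hence is a rational number. Restricting to $\sigma$ shows that this number is $\pm1$. So $mE=0$, and $E=0$ by normality. This proves the last assertion.
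\end{proof}


\section{Relation with the results of Soleng and Gillibert}
\label{sec:SG}

The family of Theorem~\ref{thm3} is constructed for the occasion. We now show that the same conclusion holds for several families which are given in advance.

Let $C$ be a smooth projective geometrically connected curve of genus $g\geq1$ over $\Q$, embedded in $J$ by a rational point. We say that $P\in C(\Qbar)$ is \emph{$(\eta,H)$-exceptional} if $\hh(P)\leq\log H$, and if $\langle P,Q\rangle^{\cl}=0$ for some $Q\in\J^0(\Z)$ of infinite order with $\hh(Q)\leq\eta\log H$.

\begin{thm}
\label{thm4}
Let $d\geq1$, $\eps>0$ and $\rho>0$. There exists $\eta>0$ such that there are only $O(H^\eps)$ points $P$ of degree at most $d$ which are $(\eta,H)$-exceptional and satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] $P$ is imaginary quadratic, and lies above a rational point under a fixed map $C\to\PP^1$ of degree $2$;
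\item[(ii)] $g\geq2$, $J$ is simple over $\Q$, and $\Q(P)$ is a CM field;
\item[(iii)] the units of $\Q(P)$ of logarithmic height at most $\rho\log H$ generate a subgroup of finite index in the unit group.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Here $\overline{P}$ is the image of $P$ by the hyperelliptic involution, so $P-\overline{P}$ differs from $2P$ by a fixed point of $J(\Q)$. These points lie on a translate of $[2]C$, which is a curve generating $J$. The result follows from \eqref{eq:key} and Corollary~\ref{cor:curve}.

(ii) We have $Q^\perp=0$ for all $Q$ of infinite order. As $g\geq2$, the difference map $C\times C\to J$ is at most two-to-one outside the diagonal. We apply Theorem~\ref{thm2} with $\eps/2$, and sum over $Q$ as in Corollary~\ref{cor:curve}.

(iii) Let $\eta_0$ be given by Corollary~\ref{cor:curve} for $V=C$, and fix an integer $R>4d\rho/\eta_0$. Let $P$ be exceptional, let $Q$ be a corresponding point, and let $s$ be a generator of $\Poinc_{P,Q}$ over $\Q(P)$. Let $\xi_1,\dots,\xi_u$ be a maximal system of independent units of height at most $\rho\log H$; we have $u<d$. By Dirichlet's unit theorem, there are real numbers $a_0,\dots,a_u$ such that
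$$
\log\|s\|_w=a_0+\sum_{i=1}^u a_i\log|\xi_i|_w
$$
at all infinite places $w$. Here $-a_0$ is the N\'eron--Tate pairing of $P$ and $Q$, so $|a_0|\leq c_4\sqrt{\eta}\log H$, where $c_4$ depends only on $J$ and on the chosen heights.

By the box principle, there are integers $1\leq j\leq R^d$ and $b_1,\dots,b_u$ such that $|ja_i-b_i|\leq1/R$ for $1\leq i\leq u$. The element $s':=s^{\otimes j}\prod_i\xi_i^{-b_i}$ of $\Poinc_{P,jQ}$ satisfies
$$
\lambda(s')\leq\bigl(c_4R^d\sqrt{\eta}+2d\rho/R\bigr)\log H.
$$
If $\eta$ is small enough, we get $\mu_d(P,jQ)<\eta_0\log H$ and $\hh(jQ)\leq\eta_0\log H$. We conclude by Corollary~\ref{cor:curve}.
\end{proof}

Let us apply case (i) to the curve $y^2=f(x)$, where $f\in\Z[x]$ is monic and square-free of odd degree at least $3$, and to the points $P_n=(n,\sqrt{f(n)})$ for $n\to-\infty$. Let $Q\in\J^0(\Z)$ be of infinite order. For all but $O(N^\eps)$ integers $n$ in $[-N,0]$, the class $\langle P_n,Q\rangle^{\cl}$ has order $\gg\sqrt{\log N}$ in the class group of the maximal order of $\Q(\sqrt{f(n)})$. So the conclusion of \cite[Theorem~1.3]{gil} holds with no assumption on the factors of $f$, and without the abc conjecture.

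Case (iii) gives the same conclusion for some families of totally real fields. For example, it applies to the real quadratic points $(n,\sqrt{f(n)^2+1})$ of the curve $y^2=f(x)^2+1$, where $f\in\Z[x]$ is any polynomial for which this curve has positive genus. Indeed, $f(n)+\sqrt{f(n)^2+1}$ is a unit of height $O(\log n)$.


\end{document}
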